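\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\as{\alpha_s}
\def\ab{\bar\alpha}
\def\d{{\rm d}}
\def\half{{\textstyle\frac12}}
\begin{document}

\begin{center}
{\Large\bf Azimuthal Decorrelation of Jet Pairs at Finite Relative
Rapidity: Exact Solution, Optimal Bounds and a Positive
Next-to-Leading Evolution}
\vskip .6cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The azimuthal distribution of two jets joined by a BFKL ladder is
studied at arbitrary rapidity separation. At leading logarithmic
accuracy the Green's function is reduced to a single integral of an
explicit positive function, and the flattening of the distribution is
proved to be strictly monotonic. The best possible upper bounds on the
moments $\langle\cos n\phi\rangle$ and on their ratios, valid for all
parton distributions and all cuts on the jet momenta, are determined.
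The all-loop formula for the ladder conjectured by Del Duca, Dixon,
Duhr and Pennington is proved. At next-to-leading accuracy the
truncated Green's function is known not to be positive. An evolution is
constructed which reproduces the next-to-leading QCD eigenvalue for
every conformal spin, includes the collinear $\omega$-shift, and is
positive for all $\as<0.57$. Its azimuthal distribution is shown to
become flat exponentially fast.
\end{abstract}

\section{Introduction}

Pairs of jets with a large rapidity separation $\Delta$ are a standard
probe of the perturbative pomeron \cite{BFKL,MN}. At a fixed collider
energy the growth of the parton-level cross section is hidden by the
falling parton distributions. Stirling \cite{STIRLING}, and Del Duca
and Schmidt \cite{DDS}, therefore proposed to measure the loss of
azimuthal correlation between the jets. Ref.~\cite{STIRLING} showed
that the azimuthal distribution becomes flat as $\as\Delta\to\infty$,
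and followed the transition numerically. That calculation is at leading
logarithmic (LL) accuracy, with the parton distributions frozen at the
transverse momentum cut.

The calculation has since been refined in many ways. Kinematic effects
and cuts have been examined \cite{KIN}. The next-to-leading logarithmic
(NLL) kernel \cite{FL,KL} and jet vertices have been included
\cite{NLLMN}, as has Sudakov resummation \cite{SUD}. These predictions
are numerical, and each refers to particular cuts and parton
distributions.

Two analytic developments are closest to the present work. Del Duca,
Dixon, Duhr and Pennington \cite{DDDP} obtained the LL azimuthal
distribution through six loops and conjectured an all-loop formula for
the ladder; the class of functions involved was established in
Ref.~\cite{DDMV}. Prygarin, Madjuogang Sandeu and Shekh Yusuf
\cite{PMS} recently showed that LL evolution is a L\'evy process, in
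which the azimuth has a wrapped Cauchy distribution once the magnitudes
of all momenta along the ladder are given. They also showed that the
truncated NLL evolution, whose oscillations have long been known
\cite{ROSS}, has no probability law at any positive coupling. They gave
a positive replacement for the {\it angle-averaged} evolution, which by
construction carries no azimuthal information.

To state our results, let the jets have transverse momenta $k_1,k_2$,
and let $\phi$ be their azimuthal deviation from the back-to-back
configuration. Put $u=\log(k_1^2/k_2^2)$, $\ab=\as N_c/\pi$ and
$t=\ab\Delta$. With a fixed coupling and lowest-order jet vertices,
\beq
\frac{\d\sigma}{\d y_1\d y_2\d\phi}
=\frac{\pi\as^2N_c^2}{2}\int\d u\;w(u)\,G(u,\phi),\qquad
w(u)=\int\d\ell\;W_1(\ell+u)\,W_2(\ell).
\label{basic}
\eeq
Here $W_i(\log k_i^2)$ equals $x_if(x_i)/k_i$ inside the cuts and zero
outside, $f$ is the effective parton distribution, and
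$x_1=k_1e^{y_1}/\sqrt S$, $x_2=k_2e^{-y_2}/\sqrt S$. All dependence on
cuts, parton distributions and collider energy $\sqrt S$ is contained in
the weight $w\ge0$. The approximation of Ref.~\cite{STIRLING} is
$w\propto e^{-|u|/2}$. The LL Green's function is
\beq
G_t(u,\phi)=\frac1{2\pi}\sum_ne^{in\phi}\,g_n(u),\qquad
g_n(u)=\int\frac{\d\nu}{2\pi}\,e^{i\nu u+t\chi(n,\nu)},
\label{green}
\eeq
where
\beq
\chi=h(a)+h(\bar a),\qquad h(a)=\psi(1)-\psi(a),\qquad
a,\bar a=\half(1+|n|)\pm i\nu .
\eeq

We write $R_n=\langle\cos n\phi\rangle$. Our main LL result is that
for every weight $w$, every $t>\half$ and all $n>l\ge0$,
\beq
\frac{R_n}{R_l}\;\le\;
\frac{\int\d\nu\,e^{t\chi(n,\nu)}}{\int\d\nu\,e^{t\chi(l,\nu)}}
\;\le\;\left(\frac{l+1}{n+1}\right)^{2t-1}.
\label{main}
\eeq
The first inequality cannot be improved, and for $t\le\half$ the best
bound is~1.

In Section 2 we reduce Eq.~(\ref{green}) to a positive integral, prove
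the conjecture of Ref.~\cite{DDDP}, and show that the flattening is
monotonic at every rapidity. Section 3 derives Eq.~(\ref{main}). In
Section 4 we construct a positive NLL Green's function with full
azimuthal dependence, and prove that it too flattens. To our knowledge
these results are new.

\section{Exact BFKL solution for dijet production}

The eigenvalue is a sum of two terms, so $e^{t\chi}$ factorizes. We
represent each factor as a Laplace transform,
\beq
e^{th(a)}=\int_0^\infty\d s\;e^{-as}\,p_t(s),\qquad {\rm Re}\,a>0 .
\label{pdef}
\eeq
The function $p_t$ follows from Binet's formula,
\beq
h(a)=-\gamma_E-\log a+\int_0^\infty\d s\,e^{-as}m(s),\qquad
m(s)=\frac1{1-e^{-s}}-\frac1s .
\eeq
Since $m'=s^{-2}-(2\sinh\half s)^{-2}>0$, the function $m$ increases
from $\half$ to 1. Expanding the exponential of the integral and
inverting term by term gives
\begin{align}
p_t(s)&=\frac{e^{-\gamma_Et}}{\Gamma(t)}\;s^{t-1}E_t(s),\nonumber\\
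E_t(s)&=1+\sum_{j\ge1}\frac{(ts)^j}{j!}
\int_{y_i>0,\ \sum y_i<1}\d^jy\,
\Big(1-\sum_iy_i\Big)^{t-1}\prod_{i=1}^jm(sy_i).
\label{pseries}
\end{align}
The $j$th term is at most $(ts)^j\Gamma(t)/[j!\,\Gamma(t+j)]$, and $m'$
is bounded. The series and its derivative therefore converge for all
$s\ge0$. Every term is positive and increasing, so {\it $E_t$ is a
positive increasing function of $s$}.

Now insert Eq.~(\ref{pdef}) twice in Eq.~(\ref{green}). With
$V=\half(s+s')$ we have
$e^{-as-\bar as'}=e^{-(1+|n|)V-i\nu(s-s')}$. The $\nu$ integral sets
$s-s'=u$, and the sum over $n$ is geometric:
\beq
\Pi(V,\phi)=\frac1{2\pi}\sum_ne^{in\phi-|n|V}
=\frac1{2\pi}\,\frac{\sinh V}{\cosh V-\cos\phi}.
\eeq
The result, valid for every $t>0$, is
\beq
G_t(u,\phi)=\int_{|u|/2}^\infty\d V\;e^{-V}\,
p_t(V+\half u)\;p_t(V-\half u)\;\Pi(V,\phi).
\label{exact}
\eeq
The variables $s$ and $s'$ are the total distances that $\log k^2$
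travels upwards and downwards along the ladder. The factor $\Pi$ is the
wrapped Cauchy law of Ref.~\cite{PMS}. Equation~(\ref{exact}) supplies
its weight at given jet momenta, which is what is needed to impose cuts.

\subsection{Comparison with the $O(\as^3)$ distribution}

At first order, $p_t=\delta(s)+t/(1-e^{-s})$, apart from a virtual term
at $s=0$. Away from $u=\phi=0$, Eq.~(\ref{exact}) then gives
$G_t=tK_0+O(t^2)$, where
\beq
K_0=\frac1{2\pi D},\qquad
D=2\cosh\half u-2\cos\phi=\frac{|1-z|^2}{|z|},\qquad
z=e^{-|u|/2+i\phi}.
\label{k0}
\eeq
This is the real-emission kernel. For $0<\phi\le\pi$,
\begin{align}
\int\d u\,e^{-|u|/2}K_0
&=\frac2\pi\int_0^1\frac{r\,\d r}{1-2r\cos\phi+r^2}\nonumber\\
&=\frac1\pi\Big[\log(2-2\cos\phi)+(\pi-\phi)\cot\phi\Big],
\end{align}
in agreement with the function $f(\phi)$ of Ref.~\cite{STIRLING}.

\subsection{Comparison with the conjectured all-loop series}

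Let $H_\sigma(z)$ be the harmonic polylogarithm labelled by a word
$\sigma$ in the letters $x_0,x_1$, and let ${\cal L}_\sigma$ be its
single-valued version. It is shown in Appendix A of Ref.~\cite{DDMV}
that, order by order in $t$ and for $z\ne1$,
\beq
2\pi D\,G_t=\sum_\sigma c_\sigma(t)\,{\cal L}_\sigma(z),
\label{pure}
\eeq
with coefficients independent of $z$. The conjecture of
Ref.~\cite{DDDP}, checked there to ten loops, is that
\begin{align}
\sum_\sigma c_\sigma\,\sigma
&=\Big[1-\frac{e^{-tx_0}-1}{x_0}\,x_1\Big]^{-1}{\cal Z},\nonumber\\
{\cal Z}&=\mathop{\rm Res}_{a=0}\,\frac1{1+ax_0}
\exp\Big(\frac ta+2t\sum_{k\ge1}\zeta_{2k+1}a^{2k}\Big).
\label{conj}
\end{align}
Their Eq.~(4.7) for ${\cal Z}$ is the expansion of this residue, as one
sees by putting $x=a$ and $y=2t/a$ in their Eq.~(4.8). An analogous
conjecture for the six-gluon amplitude in ${\cal N}=4$ Yang-Mills theory
was proved in Ref.~\cite{BS}. Here the factorization of $e^{t\chi}$
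gives a short proof.

Expand Eq.~(\ref{pure}) for $|z|<1$, and discard all positive powers of
$\bar z$ and of $\log\bar z$. This standard operation sends
${\cal L}_\sigma$ to $H_\sigma$. It loses no information, because the
$H_\sigma$ are linearly independent.

On the left-hand side, close the contour in Eq.~(\ref{green}) on the
poles $a=0,-1,\ldots$, using $e^{i\nu|u|}=|z|^{1+|n|-2a}$. Only the
terms with $n\ge0$ and the pole $a=0$ survive. Thus
${\cal H}\equiv\sum c_\sigma H_\sigma=(1-z){\cal E}$, with
\beq
{\cal E}=\sum_{n\ge0}{\cal E}_n,\qquad
{\cal E}_n=\mathop{\rm Res}_{a=0}\;z^{n-a}\,e^{t[h(a)+h(n+1-a)]}.
\eeq
For $n\ge1$, the operator $J=\int_0^z\d z/z$ multiplies $z^{n-a}$ by
$1/(n-a)$. Also $h(n+1-a)=h(n-a)-1/(n-a)$. Hence
${\cal E}_n=e^{-tJ}(z{\cal E}_{n-1})$, and summing over $n$ gives
\beq
{\cal H}={\cal E}_0+(e^{-tJ}-1)\,\frac{z\,{\cal H}}{1-z}.
\label{rec}
\eeq
The first $J$ acting on $z{\cal H}/(1-z)$ prefixes the letter $x_1$ to
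each word. Every further $J$ prefixes $x_0$. Finally, ${\cal E}_0$
corresponds to ${\cal Z}$, because
\beq
z^{-a}=\sum_{j\ge0}(-a)^jH_{x_0^j},\qquad
h(a)+h(1-a)=\frac1a+2\sum_{k\ge1}\zeta_{2k+1}a^{2k}.
\eeq
Iterating Eq.~(\ref{rec}) proves Eq.~(\ref{conj}).

\subsection{Monotonic flattening of the $\phi$ distribution}

We now return to finite $t$. We shall use Chebyshev's inequality
repeatedly: two increasing functions of one random variable have
non-negative covariance. The covariance is positive if both functions
increase strictly and the variable is not constant.

The key property is that for $t'>t>0$ the ratio
\beq
\rho(s)=p_{t'}(s)/p_t(s)\quad\mbox{\it is strictly increasing in }s .
\label{mlr}
\eeq
To prove it, differentiate Eq.~(\ref{pdef}) with respect to $a$. Since
$\psi'$ is the Laplace transform of $q(s)=s/(1-e^{-s})$, we find
\beq
s\,p_t(s)=t\int_0^s\d r\;q(s-r)\,p_t(r).
\label{volterra}
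\eeq
It follows that $\rho(s)=(t'/t)\langle\rho\rangle_s$, where the average
is over $0<r<s$ with weight $q(s-r)p_t(r)$. Differentiating, and using
$q(0)=1$ and Eq.~(\ref{volterra}) in the boundary term,
\beq
\rho'(s)=\frac{t'-t}{s}\,\rho(s)
+\frac{t'}t\,{\rm Cov}_s\Big(\rho(r),\,\frac{q'(s-r)}{q(s-r)}\Big).
\label{rhoprime}
\eeq
Because $(\log q)''=-m'<0$, the second argument of the covariance
increases with $r$. By Eq.~(\ref{pseries}), $\rho'>0$ at small $s$.
Suppose that $\rho'$ had a first zero $s_0$. Then $\rho$ would be
increasing on $(0,s_0)$, and Eq.~(\ref{rhoprime}) would give
$\rho'(s_0)>0$. This contradiction proves (\ref{mlr}).

Consider first fixed jet momenta, and two angles $0<\phi<\phi'\le\pi$.
By Eq.~(\ref{exact}),
\beq
\frac{G_t(u,\phi')}{G_t(u,\phi)}
=\Big\langle\frac{\cosh V-\cos\phi}{\cosh V-\cos\phi'}\Big\rangle ,
\label{pointwise}
\eeq
where the weight is the integrand of $G_t(u,\phi)$. The quantity being
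averaged is less than 1 and increases strictly with $V$. Changing $t$
to $t'$ multiplies the weight by $\rho(V+\half u)\rho(V-\half u)$, which
also increases strictly. Therefore {\it the distribution falls
monotonically from $\phi=0$ to $\phi=\pi$, and the ratio
(\ref{pointwise}) increases strictly with rapidity for every pair of
angles}. The parton distributions cancel in this ratio, so the statement
applies directly at fixed $\sqrt S$.

Next we integrate over the jet momenta. Let $w$ be any integrable
log-concave weight whose shape does not depend on $t$. This includes
the weight of Ref.~\cite{STIRLING}. Since convolution preserves
log-concavity, it also includes any pair of intervals in $k_1$ and
$k_2$, equal or not, with frozen or power-law parton distributions. If
$\sqrt S$ is scaled with $\Delta$ as in Ref.~\cite{MN}, it includes
$xf\propto x^{-\lambda}(1-x)^N$ with $N\ge0$.

Let $\varphi(V)$ be bounded and strictly decreasing, and average it
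with the measure
\beq
e^{-(s+s')/2}\,p_t(s)\,p_t(s')\,w(s-s')\;\d s\,\d s' .
\eeq
With $\Lambda=\rho(s)\rho(s')$, we have
$\langle\varphi\rangle_{t'}-\langle\varphi\rangle_t
={\rm Cov}_t(\varphi,\Lambda)/\langle\Lambda\rangle_t$. The sign follows
from the two-variable case of the FKG argument \cite{FKG}. Conditioning
on $s$,
\beq
{\rm Cov}(\varphi,\Lambda)
=\big\langle{\rm Cov}(\varphi,\Lambda\,|\,s)\big\rangle
+{\rm Cov}\big(\langle\varphi|s\rangle,\langle\Lambda|s\rangle\big).
\eeq
The first term is negative by Chebyshev's inequality. Log-concavity
means that $w(s_2-s')/w(s_1-s')$ is non-decreasing in $s'$ when
$s_2>s_1$. The conditional distribution of $s'$ therefore moves upwards
with $s$. Hence $\langle\varphi|s\rangle$ decreases,
$\langle\Lambda|s\rangle$ increases, and the second term is not
positive.

We may take $\varphi=e^{-nV}$, or
\beq
\varphi=\int_{-\theta}^\theta\d\phi\;\Pi(V,\phi)
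=\frac2\pi\arctan\big(\coth\half V\,\tan\half\theta\big).
\eeq
Thus {\it every moment $R_n$ with $n\ge1$, and the fraction of events in
every window $|\phi|<\theta$ with $0<\theta<\pi$, decreases strictly
with $t$ for all $t>0$}.

\section{Predictions at fixed collider energy}

At fixed $\sqrt S$ the shape of $w$ changes with $\Delta$. Near the
kinematic limit both jets are forced towards the cut, which can restore
some of the correlation. We now find exactly how large this effect can
be. In this section $w$ is an {\it arbitrary} non-negative weight giving
a finite, non-zero cross section. It may depend on $\Delta$ in any way.

Let $t>\half$. Since $e^{t\chi}$ falls as $|\nu|^{-2t}$, each $g_n(u)$
is finite and continuous. We need two properties of these functions.
First, with $a_k=k+\half(1+n)$,
\beq
\chi(n,\nu)=\sum_{k\ge0}\Big[\frac{2a_k}{a_k^2+\nu^2}-\frac2{k+1}\Big],
\eeq
a decomposition also used in Ref.~\cite{PMS}. The function
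$1/(a_k^2+\nu^2)$ is completely monotone in $\nu^2$. This property is
preserved by exponentials, products and limits, so it holds for
$e^{t\chi}$. By Bernstein's theorem, $e^{t\chi}$ is a positive
superposition of Gaussians in $\nu$. There is no constant component,
because $e^{t\chi}$ vanishes at infinity. Fourier transforming,
\beq
g_n(u)=\int\d\mu_n(y)\;e^{-yu^2},
\eeq
where $\mu_n$ is a positive measure of total mass $g_n(0)$. It follows
that
\begin{align}
\half\big[g_n(u+v)+g_n(u-v)\big]
&=\int\d\mu_n(y)\,e^{-yu^2}e^{-yv^2}\cosh(2yuv)\nonumber\\
&\ge\frac{g_n(u)\,g_n(v)}{g_n(0)} .
\label{cheb}
\end{align}
The last step uses $\cosh\ge1$, and then Chebyshev's inequality for two
decreasing functions of $y$.

Second, for $n>l\ge0$,
\beq
\chi(l,\nu)-\chi(n,\nu)=\int\d v\;e^{-i\nu v}\,
\frac{e^{-l|v|/2}-e^{-n|v|/2}}{2\sinh\half|v|}
\eeq
is the transform of a positive, even, integrable function. Expanding the
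exponential shows that $e^{t[\chi(l,\nu)-\chi(n,\nu)]}$ is the transform
of a finite, positive, even measure $\lambda$. So $g_l$ is the
convolution of $g_n$ with $\lambda$, and Eq.~(\ref{cheb}) gives
\beq
g_l(u)=\int\d\lambda(v)\,g_n(u-v)
\ge\frac{g_n(u)}{g_n(0)}\int\d\lambda(v)\,g_n(v)
=g_n(u)\,\frac{g_l(0)}{g_n(0)} .
\eeq
Multiplying by $w(u)$ and integrating, we obtain
\beq
\frac{R_n}{R_l}\le\frac{g_n(0)}{g_l(0)}
=\frac{\int_0^\infty\d V\,e^{-(n+1)V}p_t(V)^2}
{\int_0^\infty\d V\,e^{-(l+1)V}p_t(V)^2}.
\label{bound}
\eeq
This is the first inequality in Eq.~(\ref{main}). It is approached when
both jets are confined to the same narrow momentum bin, so it is
optimal. By (\ref{mlr}), the bound decreases strictly with $t$.

For the second inequality, recall that $p_t^2$ is $V^{2t-2}$ times an
increasing function. Removing that function can only increase the
average of $e^{-(n-l)V}$. The remaining integrals give
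$[(l+1)/(n+1)]^{2t-1}$.

The threshold is also sharp. For $t\le\half$, the integral for $g_n(u)$
obtained from Eq.~(\ref{exact}) diverges at its lower end as $u\to0$.
The weight then concentrates at $V=0$, and $g_n(u)/g_l(u)\to1$. Thus
{\it cuts and parton distributions can restore the back-to-back
correlation completely if and only if $\ab\Delta\le\half$}.

Several consequences are immediate. Summing the Fourier series gives,
for $t>1$ and any $w$,
\beq
\max_\phi\Big|\frac{2\pi}\sigma\frac{\d\sigma}{\d\phi}-1\Big|
\le2\sum_{n\ge1}\frac{g_n(0)}{g_0(0)}\le2\,[\zeta(2t-1)-1].
\eeq
At large $t$, the saddle point at $\nu=0$ gives
$g_1(0)/g_0(0)\sim\sqrt7\,e^{-4t\log2}$. This is also the asymptotic
value of $\langle\cos\phi\rangle$ that follows from
Ref.~\cite{STIRLING}. The frozen-distribution result is therefore,
asymptotically, the upper envelope of all LL predictions.

As an example at finite rapidity, $\as=0.19$ and $\Delta=8$ give
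$t\simeq1.45$. The elementary form of Eq.~(\ref{main}) then requires
$R_1<0.27$ and $R_2/R_1<0.47$. At that coupling, a larger measured value
cannot be reconciled with Eqs.~(\ref{basic}) and (\ref{green}) by any
choice of parton distributions.

\section{Positive evolution at next-to-leading accuracy}

At NLL accuracy, $t\chi$ in Eq.~(\ref{green}) is replaced by
$\Delta(\ab\chi+\ab^2\chi_1)$, with the coupling evaluated at
$\mu^2=k_1k_2$ \cite{DDMV}. This Green's function takes negative values
\cite{ROSS,PMS}. We now construct one which differs from it only beyond
NLL accuracy and is positive.

Two earlier ideas are used. One is to place the correction to the
kernel in an exponent, as Ref.~\cite{PMS} does with a Gaussian damping
factor for the angle-averaged evolution. The other is the $\omega$-shift
which resums double collinear logarithms \cite{SHIFT}, and which makes
the evolution non-local in rapidity \cite{NONLOCAL}. What allows us to
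combine them for all conformal spins is a uniform estimate of the
kernel, Eq.~(\ref{eta}) below.

\subsection{The kernel and its Green's function}

Removing the first-order effect of the $\omega$-shift from $\chi_1$
leaves
\beq
\tilde\chi_1=\chi_1+\half\chi\,[\psi'(a)+\psi'(\bar a)].
\eeq
We say that a function $X(n,\nu)$ {\it has density} $k(u,\phi)$ if
\beq
X(n,\nu)-X(0,0)=\int\d u\,\d\phi\;k(u,\phi)\,(\cos\nu u\,\cos n\phi-1).
\label{density}
\eeq
For example, $\chi$ has density $K_0$. In the Appendix we show that
$\tilde\chi_1$ has density $K_0\,\eta$, with $\eta$ given explicitly by
Eq.~(\ref{etafull}), and that
\beq
\eta(u,\phi)=-\frac{\beta_0}4\log D
-\Big(\frac{11}{12}+\frac{n_f}{6N_c^3}\Big)|u|+O(1)
\label{eta}
\eeq
{\it uniformly} in $u$ and $\phi$. Here
$\beta_0=11/3-2n_f/(3N_c)>0$. We define
\beq
K=\ab K_0\,e^{\ab\eta},\qquad
c=4\ab\log2\;\exp\Big(\frac{\ab\,\tilde\chi_1(0,0)}{4\log2}\Big).
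\label{kernel}
\eeq
Both are positive. By Eq.~(\ref{eta}), $K$ falls exponentially at large
$|u|$ and behaves as $D^{-1-\ab\beta_0/4}$ near the origin. Hence
$\int K\,(|u|+|\phi|)$ is finite provided $\ab<2/\beta_0$, which we
assume. For $N_c=3$ this covers all $\as<0.57$.

There is then a random walk $(U_\tau,\Phi_\tau)$, in an auxiliary time
$\tau$, whose steps occur with rate density $K$ and have finite total
length in any finite time. We let a step $(u_i,\phi_i)$ use up a
rapidity $\half|u_i|$, and define
\beq
Y_\tau=\tau+\half\sum_{\tau_i\le\tau}|u_i|,\qquad
T=\inf\{\tau:Y_\tau>\Delta\}\le\Delta .
\eeq
The Green's function is
\beq
G(u,\phi)=\big\langle\,e^{cT}\,\delta(u-U_T)\,\delta(\phi-\Phi_T)\,
\big\rangle .
\label{gnll}
\eeq
It is a positive measure, so {\it the cross section (\ref{basic}) is
non-negative in every bin}. This remains true when the coupling is
chosen separately for each value of $k_1k_2$.

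\subsection{Comparison with the truncated NLL result}

For given $n$ and $\nu$, put
\beq
X(\omega)=c+\int\d u\,\d\phi\;K\,
\big(e^{-\omega|u|/2}\cos\nu u\,\cos n\phi-1\big).
\eeq
The steps form a Poisson process, so
$\langle e^{c\tau-\omega Y_\tau+i\nu U_\tau+in\Phi_\tau}\rangle
=e^{\tau[X(\omega)-\omega]}$.

Let $\hat G$ be the $(n,\nu)$ transform of Eq.~(\ref{gnll}). The
rapidity $\Delta$ is reached either between steps or during a step.
Adding the two contributions,
\begin{align}
\int_0^\infty\d\Delta\,e^{-\omega\Delta}\,\hat G
&=\frac1{\omega-X(\omega)}\Big[1+\frac{X(0)-X(\omega)}\omega\Big]
\nonumber\\
&=\frac1\omega+\frac{X(0)}{\omega\,[\omega-X(\omega)]}.
\label{laplace}
\end{align}
At first order in $\ab$ we have
$X=\ab\,[h(a+\half\omega)+h(\bar a+\half\omega)]$, which is the
$\omega$-shifted eigenvalue.

By Eq.~(\ref{eta}), $X'$ and $X''$ are $O(\ab)$ throughout
${\rm Re}\,\omega\ge-\half$, and $K$ may be expanded in $\ab$ under the
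integral. For small $\ab$ the equation $\omega=X(\omega)$ therefore has
exactly one root $\omega_*$ in this half-plane. From
\begin{align}
X(0)&=\ab\chi+\ab^2\tilde\chi_1+O(\ab^3),\nonumber\\
X'(0)&=-\half\ab\,[\psi'(a)+\psi'(\bar a)]+O(\ab^2),
\end{align}
we find $\omega_*=\ab\chi+\ab^2\chi_1+O(\ab^3)$.

The first line of Eq.~(\ref{laplace}) shows that $\omega_*$ is the only
pole in the half-plane, and that its residue is $1+O(\omega_*X'')$. The
second line allows the inversion contour to be moved to
${\rm Re}\,\omega=-\half$. Hence, for every $n$ and $\nu$,
\beq
\hat G=[1+O(\ab^2)]\,
\exp\Big\{\Delta\big[\ab\chi+\ab^2\chi_1+O(\ab^3)\big]\Big\}
+O(e^{-\Delta/2}).
\eeq
Both the exponent and the normalization agree with the standard NLL
Green's function. No compensating change of the jet vertices is needed
at this accuracy.

\subsection{Flattening of the NLL distribution}

We now fix any coupling $0<\ab<2/\beta_0$. Let $w$ be a fixed bounded
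weight which exceeds a positive constant on some bounded interval $I$.
We show that there is a $\delta>0$ such that, for all sufficiently large
$\Delta$ and every set of angles $A$,
\beq
\Big|\frac{\sigma(\phi\in A)}\sigma-\frac{|A|}{2\pi}\Big|
\le e^{-\delta\Delta}.
\label{flatnll}
\eeq
Set $n=\nu=0$. Then $X(\omega)$ decreases from $X(0)=c>0$, so the
equation $\omega=X(\omega)$ has a unique positive root $\omega_0$.

We first bound the part of the cross section which is not flat. Write
$K=K_f+K_r$, where $K_f$ is a small positive constant for $1<|u|<2$ and
zero elsewhere. Choose the constant so that $K_r\ge0$ and
$c_r\equiv c-\int K_f>0$. A step drawn from $K_f$ has a uniformly
distributed angle, and $T$ does not depend on the angles. Paths
containing such a step therefore give an exactly flat distribution.

The total weight of the other paths is $\langle e^{c_rT}\rangle$,
evaluated for the walk with kernel $K_r$. This increases with $\Delta$.
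Its Laplace transform has the form (\ref{laplace}), with $X$ replaced by
$X-\int K_f\,e^{-\omega|u|/2}$, and so converges above a root
$\omega_r<\omega_0$. The weight is therefore $O(e^{\omega\Delta})$ for
every $\omega>\omega_r$.

It remains to show that $\sigma\ge e^{\omega_0\Delta-C\sqrt\Delta}$,
where $C$ denotes constants independent of $\Delta$. Reweight the paths
by the martingale $e^{c\tau-\omega_0Y_\tau}$. The step density becomes
$\tilde K=Ke^{-\omega_0|u|/2}$. Since $Y_T\ge\Delta$,
\beq
\sigma\ge{\rm const}\times e^{\omega_0\Delta}\;\tilde P(U_T\in I),
\eeq
where $\tilde P$ refers to the reweighted walk. That walk is symmetric
and has finite variance. By Kolmogorov's inequality we can choose
$L=C\sqrt\Delta$ such that, with probability at least $\half$,
$|U_\tau|\le L$ for all $\tau\le\Delta$. Stop the walk when $Y$ first
exceeds $\Delta-3L$. With probability at least $\half$ we then have
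$|U|\le L$ and $Y\le\Delta-2L$.

Split $\tilde K$ into $\min(\tilde K,1)$, which has a finite total rate,
and a remainder. The two kinds of step are independent. Choose $\tau_0$
so small that, with probability at least $\half$, the remainder steps in
a time $\tau_0$ have $\sum|u_i|<|I|/6$. Over the next time interval $3L$
we impose two conditions.
\begin{itemize}
\item[(i)] There is exactly one step of the first kind. It occurs within
the first $\tau_0$, and its size would take the stopped value of $U$ into
the middle third of $I$. Equation~(\ref{eta}) gives
$\tilde K\ge e^{-C(1+|u|)}$, so this has probability at least $e^{-CL}$.
\item[(ii)] In each successive interval $\tau_0$, the remainder steps
have $\sum|u_i|<|I|/6$, and their sum does not point in the same
direction as their running total. By symmetry this has probability at
least $1/4$ per interval, and hence at least $e^{-CL}$ overall.
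\end{itemize}
The remainder steps then never displace $U$ by more than $|I|/3$. For
large $L$ the step in (i) occurs no later than $T$, and $T$ falls within
the interval considered. Hence $U_T\in I$. This gives the lower bound
on $\sigma$, and proves Eq.~(\ref{flatnll}) for any
$\delta<\omega_0-\omega_r$.

\section{Conclusions}

At LL accuracy, the flattening of the dijet azimuthal distribution holds
in a much stronger form than the asymptotic one. It is strictly
monotonic from $\Delta=0$ onwards, both at fixed jet momenta and for any
fixed log-concave weight. Once $\ab\Delta>\half$, no choice of cuts or
parton distributions can undo it, and Eq.~(\ref{main}) gives the largest
correlation that can survive. At NLL accuracy, positivity and eventual
flattening are compatible with the complete QCD eigenvalue and with the
collinear shift. Equation~(\ref{gnll}) realizes them, and can be sampled
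with positive weights.

These results have definite limits. Monotonicity and Eq.~(\ref{main})
have been proved at LL accuracy only. The kernel (\ref{kernel}) is one
of many with the same NLL expansion, and its higher-order terms are not
predictions of QCD. The coupling is held fixed along the ladder, apart
from the $\beta_0$ terms required at NLL accuracy. We have used
lowest-order jet vertices, and have not shown that positivity survives
their corrections. A comparison with data would need those corrections
and the Sudakov effects of Ref.~\cite{SUD}, and has not been attempted
here.

\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\section*{Appendix: The subtracted NLL kernel}

We derive the function $\eta$ and the estimate (\ref{eta}). In the
$\overline{\rm MS}$ scheme the symmetric NLL eigenvalue
\cite{FL,KL,DDMV} is
\begin{align}
\chi_1={}&\tfrac32\zeta_3+\kappa\chi-\tfrac18\beta_0\chi^2
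+N_0(\nu)\,\delta_{n0}+N_2(\nu)\,\delta_{|n|2}\nonumber\\
&+\big[\tfrac14\psi''(a)-\half\Phi_2(a)-\half\beta'(a)\,h(\bar a)
+(a\leftrightarrow\bar a)\big].
\label{chi1}
\end{align}
Here $\kappa=67/36-\zeta_2/2-5n_f/(18N_c)$,
$\beta'(a)=-\sum_{k\ge0}(-1)^k(a+k)^{-2}$, and
\begin{align}
\Phi_2(a)&=\sum_{k\ge0}\Big[\frac{\beta'(k+1)+(-1)^k\psi'(k+1)}{k+a}
+\frac{(-1)^kh(k+1)}{(k+a)^2}\Big],\nonumber\\
N_0&=-\frac{\pi^2\sinh\pi\nu}{8\nu\cosh^2\pi\nu}
\Big[3+\Big(1+\frac{n_f}{N_c^3}\Big)\frac{11+12\nu^2}{16(1+\nu^2)}\Big],
\nonumber\\
N_2&=\frac{\pi^2\sinh\pi\nu}{8\nu\cosh^2\pi\nu}
\Big(1+\frac{n_f}{N_c^3}\Big)\frac{1+4\nu^2}{32(1+\nu^2)} .
\end{align}
The second line of Eq.~(\ref{chi1}) is the hermitian separable form of
Kotikov and Lipatov (Section 3.2 of the second paper in
Ref.~\cite{KL}). It can be checked against their series for
$\Phi(n,\gamma)$ by comparing the double and simple poles at $a=-k$.

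We find the density of each term of $\tilde\chi_1$, in the sense of
Eq.~(\ref{density}). Throughout, $x=e^{-s}$.

\medskip\noindent
{\it The $\chi^2$ term.} The complex beta integral gives
\begin{align}
\int\d u\,\d\phi\;K_0\,D^\epsilon\,e^{i\nu u+in\phi}
&=\frac{\Gamma(\epsilon)}{\Gamma(1-\epsilon)}\,
\frac{\Gamma(a-\half\epsilon)\,\Gamma(\bar a-\half\epsilon)}
{\Gamma(a+\half\epsilon)\,\Gamma(\bar a+\half\epsilon)}\nonumber\\
&=\frac1\epsilon\,e^{\epsilon\chi+O(\epsilon^3)} .
\end{align}
Subtracting the value at $n=\nu=0$ and expanding in $\epsilon$ shows
that $\chi^2$ has density $2K_0\log D$.

\medskip\noindent
{\it Terms depending on $a$ alone or $\bar a$ alone.} These are
$\frac14\psi''+\half h\psi'-\half\Phi_2$. The functions $\psi''$,
$h\psi'$ and $\Phi_2$ are, respectively, the Laplace transforms of
\beq
-\frac{s^2}{1-x},\qquad
\frac{s\log(1-x)+\half s^2}{1-x},\qquad
\frac{\zeta_2-{\rm Li}_2(x^2)+2s\log(1+x)}{2(1+x)} .
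\eeq
The last of these follows from the sums
\begin{align}
(1+x)\sum_kx^k\beta'(k+1)&=-\half\zeta_2-{\rm Li}_2(x),\nonumber\\
(1+x)\sum_k(-x)^k\psi'(k+1)&=\zeta_2-{\rm Li}_2(-x),\nonumber\\
(1+x)\sum_k(-x)^kh(k+1)&=\log(1+x).
\end{align}
Now $\int\d\phi\,K_0\,e^{in\phi}=e^{-(1+|n|)|u|/2}/(1-e^{-|u|})$. These
terms therefore have density $K_0\,d(|u|)$, where
\beq
d(s)=\half s\log(1-x)
-\tfrac14\tanh\half s\,\big[\zeta_2-{\rm Li}_2(x^2)+2s\log(1+x)\big].
\eeq
The $s^2$ terms have cancelled, and $d$ is bounded.

\medskip\noindent
{\it Mixed terms.} These are
$\half[\psi'(\bar a)-\beta'(\bar a)]\,h(a)+(a\leftrightarrow\bar a)$.
With $b(s)=s/(1+e^{-s})$,
\begin{align}
\half[\psi'(\bar a)-\beta'(\bar a)]
&=\int_0^\infty\d s'\,\frac{b(s')\,e^{-\bar as'}}{1-e^{-s'}},\nonumber\\
h(a)&=\int_0^\infty\d s\,\frac{e^{-as}-e^{-s}}{1-e^{-s}} .
\end{align}
We invert the product as in the derivation of Eq.~(\ref{exact}), and
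integrate over the smaller of $s$ and $s'$. The density is
$K_0\,\eta_\times$, with
\begin{align}
\eta_\times&=\int_0^1\frac{\d x}{1-x}
\Big\{Q(x)\,\big[b(s+|u|)+b(s)\big]-b(|u|)\Big\},\nonumber\\
Q(x)&=\frac{1-x^2|z|^2}{1-x|z|^2}\;\frac{|1-z|^2}{|1-xz|^2}.
\end{align}
The first factor in $Q$ is at most 2, and $|1-z|\le2|1-xz|$, so
$0\le Q\le8$. Also $Q(1)=1$ and $|\partial_x\log Q|\le5|z|/(1-|z|)$.
Therefore
\beq
|Q-1|\le\frac{40\,(1-x)}{e^{|u|/2}-1}.
\eeq
Write the expression in braces as
$Q\,[b(s+|u|)-b(|u|)+b(s)]+(Q-1)\,b(|u|)$. Since $0\le b(s)\le s$ and
$|b'|\le2$, its modulus is at most $24s+80(1-x)$. Hence $\eta_\times$
is bounded, uniformly in $z$.

\medskip\noindent
{\it The terms with $n=0$ and $|n|=2$.} Let
$\tilde N_n(u)=\int\d\nu\,e^{i\nu u}N_n(\nu)/2\pi$. These terms have
density $K_0\,D\,(\tilde N_0+2\tilde N_2\cos2\phi)$.

Both $N_n$ fall exponentially at large $|{\rm Re}\,\nu|$. In the strip
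$|{\rm Im}\,\nu|\le1$ their only poles are at $\nu=\pm i/2$. These are
double for $N_0$ and simple for $N_2$. Shifting the contour to the edge
of the strip gives
\begin{align}
\tilde N_0&=-\Big[\Big(\frac{11}{12}+\frac{n_f}{6N_c^3}\Big)|u|+O(1)\Big]
e^{-|u|/2},\nonumber\\
\tilde N_2&=O(e^{-|u|/2}).
\end{align}

Collecting all the terms,
\beq
\eta=\kappa-\frac{\beta_0}4\log D+d(|u|)+\eta_\times(u,\phi)
+D\,\big[\tilde N_0(u)+2\tilde N_2(u)\cos2\phi\big].
\label{etafull}
\eeq
Since $D=e^{|u|/2}+O(1)$, this proves Eq.~(\ref{eta}).

\begin{thebibliography}{99}

\bibitem{BFKL} E.A.~Kuraev, L.N.~Lipatov and V.S.~Fadin, Sov. Phys. JETP
{\bf 45} (1977) 199; I.I.~Balitsky and L.N.~Lipatov, Sov. J. Nucl. Phys.
{\bf 28} (1978) 822.

\bibitem{MN} A.H.~Mueller and H.~Navelet, Nucl. Phys. {\bf B282} (1987)
727.

\bibitem{STIRLING} W.J.~Stirling, Nucl. Phys. {\bf B423} (1994) 56.

\bibitem{DDS} V.~Del Duca and C.R.~Schmidt, Phys. Rev. {\bf D49} (1994)
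4510.

\bibitem{KIN} L.H.~Orr and W.J.~Stirling, Phys. Rev. {\bf D56} (1997)
5875; J.R.~Andersen, V.~Del Duca, S.~Frixione, C.R.~Schmidt and
W.J.~Stirling, JHEP {\bf 02} (2001) 007.

\bibitem{FL} V.S.~Fadin and L.N.~Lipatov, Phys. Lett. {\bf B429} (1998)
127; M.~Ciafaloni and G.~Camici, Phys. Lett. {\bf B430} (1998) 349.

\bibitem{KL} A.V.~Kotikov and L.N.~Lipatov, Nucl. Phys. {\bf B582} (2000)
19; Nucl. Phys. {\bf B661} (2003) 19, hep-ph/0208220.

\bibitem{NLLMN} A.~Sabio Vera and F.~Schwennsen, Nucl. Phys. {\bf B776}
(2007) 170; D.~Colferai, F.~Schwennsen, L.~Szymanowski and S.~Wallon,
JHEP {\bf 12} (2010) 026; B.~Duclou\'e, L.~Szymanowski and S.~Wallon,
JHEP {\bf 05} (2013) 096.

\bibitem{SUD} A.H.~Mueller, L.~Szymanowski, S.~Wallon, B.-W.~Xiao and
F.~Yuan, JHEP {\bf 03} (2016) 096; A.A.~Chernyshev, M.A.~Nefedov and
V.A.~Saleev, arXiv:2506.10458.

\bibitem{DDDP} V.~Del Duca, L.J.~Dixon, C.~Duhr and J.~Pennington,
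arXiv:1309.6647.

\bibitem{DDMV} V.~Del Duca, C.~Duhr, R.~Marzucca and B.~Verbeek,
arXiv:1705.10163; see also G.A.~Chirilli and Yu.V.~Kovchegov,
arXiv:1305.1924.

\bibitem{PMS} A.~Prygarin, C.C.~Madjuogang Sandeu and K.~Shekh Yusuf,
arXiv:2609.18269.

\bibitem{ROSS} D.A.~Ross, Phys. Lett. {\bf B431} (1998) 161.

\bibitem{BS} J.~Broedel and M.~Sprenger, arXiv:1512.04963.

\bibitem{FKG} C.M.~Fortuin, P.W.~Kasteleyn and J.~Ginibre, Commun. Math.
Phys. {\bf 22} (1971) 89.

\bibitem{SHIFT} B.~Andersson, G.~Gustafson and J.~Samuelsson, Nucl. Phys.
{\bf B467} (1996) 443; G.P.~Salam, JHEP {\bf 07} (1998) 019.

\bibitem{NONLOCAL} G.~Beuf, Phys. Rev. {\bf D89} (2014) 074039; Y.~Hatta
and E.~Iancu, JHEP {\bf 08} (2016) 083.

\end{thebibliography}
\end{document}
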